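\documentclass[11pt,leqno]{article}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\scal}[2]{\left\langle{#1},{#2}\right\rangle}
\newcommand{\reli}{\operatorname{ri}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\Id}{\mathrm{Id}}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\textup{\theenumi}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Near Equality, Invariant Balls,\\
and Averages of Firmly Nonexpansive Mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
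We give a short, elementary proof of a theorem of Bauschke, Moffat and Wang:
for firmly nonexpansive mappings on a Euclidean space, taking ranges commutes
with averaging, up to near equality. The definition of firm nonexpansiveness,
rewritten as an inequality between sums of squares, yields an invariant ball,
and any minimizer of the residual on that ball is the required preimage.
The proof needs no monotone operator theory, no regularized equations and no
appeal to a fixed point theorem. The same estimate also applies to
compositions.
\end{abstract}

\section{Overview}

In this note,
\begin{equation}
\text{$X$ is a finite-dimensional real Hilbert space,}
\end{equation}
its inner product and norm are written $\scal{\cdot}{\cdot}$ and $\|\cdot\|$,
and $I=\{1,\ldots,m\}$ for some integer $m\geq 1$.

Our goal is a direct proof of the main result of Bauschke, Moffat and Wang
\cite[Theorem~4.5]{BMW}, which describes the range of an average of firmly
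nonexpansive mappings. The original proof and the more recent one by B\`ui
\cite{Bui} both rest on the work of Br\'ezis and Haraux \cite{BH} on maximally
monotone operators; see Remark~\ref{r:compare} for a comparison.
Section~\ref{sec:near} contains the little we need about convex sets.
The theorem is proved in Section~\ref{sec:firm}, and Section~\ref{sec:comp} is
a supplement on compositions. Notation follows \cite{BC} and \cite{Rock}.

\section{Near Equality and Near Convexity}
\label{sec:near}

For $A\subseteq X$, the symbols $\overline{A}$, $\inte A$, $\conv A$ and
$\aff A$ stand for the closure, interior, convex hull and affine hull of $A$.
The \emph{relative interior} $\reli A$ is the interior of $A$ in $\aff A$.
The following textbook fact is the only result we quote in proving the main
theorem.

\begin{fact}[Rockafellar]
\label{f:ri}
{\rm (See \cite[Theorems~6.2 and~6.3]{Rock}.)}
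If $C\subseteq X$ is convex, then $\reli C$ is convex,
$\overline{\reli C}=\overline{C}$, and $\reli\overline{C}=\reli C$.
\end{fact}

\begin{definition}[near equality and near convexity]
{\rm (See \cite[Section~2]{BMW}.)}
Two subsets $A$ and $B$ of $X$ are \emph{nearly equal}, written $A\approx B$,
when $\overline{A}=\overline{B}$ and $\reli A=\reli B$. A set is
\emph{nearly convex} when it lies between some convex set and the closure of
that convex set.
\end{definition}

The next observation is standard; compare \cite[Lemma~2.7]{BMW} and
\cite[Lemma~2]{Bui}.

\begin{lemma}
\label{l:sandwich}
Suppose that $C\subseteq X$ is convex and that
$\reli C\subseteq A\subseteq C$. Then $A$ is nearly convex and $A\approx C$.
\end{lemma}
\begin{proof}
By Fact~\ref{f:ri}, $A$ lies between the convex set $\reli C$ and its closure
$\overline{C}$. Hence $A$ is nearly convex and $\overline{A}=\overline{C}$.
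Affine subspaces are closed, so $\aff A=\aff C$. Taking interiors in this
affine subspace in $\reli C\subseteq A\subseteq C$ gives $\reli A=\reli C$.
\end{proof}

\section{Firmly Nonexpansive Mappings}
\label{sec:firm}

A mapping $T\colon X\to X$ is \emph{firmly nonexpansive} when
\begin{equation}
\label{e:firm}
(\forall x\in X)(\forall a\in X)\quad
\|Tx-Ta\|^2\leq\scal{x-a}{Tx-Ta}.
\end{equation}
By Cauchy--Schwarz, such a mapping is nonexpansive and thus continuous.
We shall use \eqref{e:firm} in the following form. The two closure properties
that come with it are well known (see, e.g., \cite[Chapter~4]{BC}).

\begin{lemma}[exchange inequality]
\label{l:swap}
A mapping $T\colon X\to X$ is firmly nonexpansive if and only if, for all $x$
and $a$ in $X$,
\begin{equation}
\label{e:swap}
\|x-Tx+Ta\|^2+\|a-Ta+Tx\|^2\leq\|x\|^2+\|a\|^2.
\end{equation}
Consequently, firm nonexpansiveness is preserved by convex combinations and by
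$T\mapsto\Id-T$.
\end{lemma}
\begin{proof}
With $d=Tx-Ta$, the left side of \eqref{e:swap} equals
\begin{equation}
\|x-d\|^2+\|a+d\|^2=\|x\|^2+\|a\|^2+2\big(\|d\|^2-\scal{x-a}{d}\big),
\end{equation}
which proves the equivalence. That left side is a convex function of $T$, and
replacing $T$ by $\Id-T$ merely interchanges its two terms.
\end{proof}

For a ball $B$, the next lemma is a special case of Brouwer's theorem, but it
is far easier. Its proof uses the familiar fact that the orbit of a point of
minimal displacement is an arithmetic progression (compare
\cite[Proposition~2.5]{BM16}).

\begin{lemma}
\label{l:min}
Let $T\colon X\to X$ be firmly nonexpansive, let $y\in X$, and suppose that
$x\mapsto x-Tx+y$ maps a nonempty compact set $B$ into itself.
Then $y\in T(B)$.
\end{lemma}
\begin{proof}
Let $x$ minimize $\|T(\cdot)-y\|$ over $B$, and set $v=Tx-y$. Then $x-v\in B$.
Set $w=T(x-v)-y$. By \eqref{e:firm}, $\|v-w\|^2\leq\scal{v}{v-w}$, that is,
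\begin{equation}
\|w\|^2+\|v-w\|^2\leq\|v\|^2.
\end{equation}
Minimality forces $w=v$. Thus $x-v$ is again a minimizer, with the same
residual $v$. By induction, $x-nv\in B$ for every $n\geq1$. Since $B$ is
bounded, $v=0$.
\end{proof}

We can now prove the theorem in full.

\begin{theorem}[Bauschke--Moffat--Wang]
\label{t:main}
For each $i\in I$, let $T_i\colon X\to X$ be firmly nonexpansive and let
$\lambda_i>0$, where $\sum_{i\in I}\lambda_i=1$. Fix $j\in I$, and put
\begin{equation}
T=\sum_{i\in I}\lambda_iT_i
\quad\text{and}\quad
S=\sum_{i\in I}\lambda_i\ran T_i.
\end{equation}
\begin{enumerate}
\item\label{t:i}
$T$ is firmly nonexpansive, $\ran T\approx S$, and both sets are nearly convex.
\item\label{t:ii}
If $\ran T_j=X$, then $\ran T=X$.
\item\label{t:iii}
If $0\in\overline{\ran T_i}$ for every $i\in I$, then $0\in\overline{\ran T}$.
\item\label{t:iv}
If $0\in\inte\ran T_j$ and $0\in\overline{\ran T_i}$ for every $i\neq j$, then
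$0\in\inte\ran T$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{l:swap}, $T$ is firmly nonexpansive. Set $C=\conv S$. We claim
that
\begin{equation}
\label{e:chain}
\reli C\subseteq\ran T\subseteq S\subseteq C.
\end{equation}
Only the first inclusion needs proof.

\emph{Step 1: an estimate.} Define $g\colon X\to[0,+\infty]$ by
\begin{equation}
\label{e:g}
g(s)=\sup_{x\in X}\big(\|x-Tx+s\|^2-\|x\|^2\big).
\end{equation}
If $s=\sum_{i\in I}\lambda_iT_ia_i\in S$, then the convexity of $\|\cdot\|^2$
and \eqref{e:swap} give
\begin{equation}
\|x-Tx+s\|^2\leq\sum_{i\in I}\lambda_i\|x-T_ix+T_ia_i\|^2
\leq\|x\|^2+\sum_{i\in I}\lambda_i\|a_i\|^2.
\end{equation}
So $g$ is finite on $S$. As a supremum of convex functions, $g$ is convex;
hence it is finite on $C$.

\emph{Step 2: an invariant ball.} Let $y\in\reli C$, let $L$ be the linear
subspace $(\aff C)-y$, and set $Fx=x-Tx+y$. Since $\ran T\subseteq C$, we have
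$F(L)\subseteq L$. For some $\delta>0$, the set $C$ contains a cube of $y+L$
with centre $y$ and edge length $2\delta$. On this cube the convex function
$g$ is at most its largest value $c<+\infty$ at a vertex. Set
\begin{equation}
r=c/(2\delta)
\quad\text{and}\quad
B=\{x\in L\mid \|x\|\leq r\}.
\end{equation}
Given $x\in B$ with $Fx\neq0$, put $u=\delta Fx/\|Fx\|\in L$. Then $y+u$ lies
in the cube, so $g(y+u)\leq c$ and
\begin{equation}
\big(\|Fx\|+\delta\big)^2=\|Fx+u\|^2\leq\|x\|^2+c
\leq r^2+2\delta r\leq(r+\delta)^2.
\end{equation}
Hence $F(B)\subseteq B$. Lemma~\ref{l:min} now gives $y\in\ran T$, and
\eqref{e:chain} is proved.

\ref{t:i}: By \eqref{e:chain} and Lemma~\ref{l:sandwich}, both $\ran T$ and $S$
are nearly convex and nearly equal to $C$.
\ref{t:ii}: Here $S=X$, so $X=\reli C\subseteq\ran T$.
\ref{t:iii}: We have
$0\in\sum_{i\in I}\lambda_i\overline{\ran T_i}\subseteq\overline{S}
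=\overline{\ran T}$.
\ref{t:iv}: The neighbourhood $\lambda_j\ran T_j$ of $0$ is contained in
$\sum_{i\in I}\lambda_i\overline{\ran T_i}\subseteq\overline{C}$. So $0$
belongs to the open set
$\inte\overline{C}=\reli\overline{C}=\reli C\subseteq\ran T$.
\end{proof}

As in \cite{BMW}, call a firmly nonexpansive mapping $T$
\emph{asymptotically regular} when $0\in\overline{\ran(\Id-T)}$. The principal
application \cite[Theorem~4.11]{BMW} follows just as it does there.

\begin{corollary}[asymptotic regularity]
In the setting of Theorem~\ref{t:main}, if every $T_i$ is asymptotically
regular, then so is $T$.
\end{corollary}
\begin{proof}
The mappings $\Id-T_i$ are firmly nonexpansive by Lemma~\ref{l:swap}, and their
average is $\Id-T$. Apply Theorem~\ref{t:main}\ref{t:iii} to them.
\end{proof}

\begin{remark}[earlier proofs]
\label{r:compare}
\leavevmode
\begin{enumerate}
\item
The proof in \cite{BMW} uses Minty's theorems on resolvents and on near
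convexity, Rockafellar's sum theorem, Fitzpatrick functions, the
Br\'ezis--Haraux theorem, a calculus of nearly convex sets, and induction
on~$m$.
\item
The most economical earlier derivation of Theorem~\ref{t:main}\ref{t:i} known
to us is B\`ui's \cite[Theorem~8 and Remark~9(iii)]{Bui}. It obtains the
inclusion $\reli C\subseteq\ran T$ by quoting
\cite[Lemmes~1 and~$1'$]{BH}, which apply because $T$ is maximally monotone and
\begin{equation}
\label{e:BH}
(\forall s\in S)(\exists z\in X)\quad
\inf_{x\in X}\scal{x-z}{Tx-s}>-\infty.
\end{equation}
The work lies in those lemmas. There one solves the equations
$\varepsilon x_\varepsilon+Tx_\varepsilon=y$ by Minty's surjectivity theorem,
shows that $\varepsilon x_\varepsilon\to0$ as $\varepsilon\downarrow0$, bounds
$(x_\varepsilon)$, and passes to a cluster point. In the present setting the
contraction principle could replace Minty's theorem, but the auxiliary
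equations and the passage to the limit would remain. The proof above has
neither.
\item
The idea of spreading an estimate from $S$ to $\conv S$, and then testing it at
points surrounding $y$, is due to Br\'ezis and Haraux. Indeed, the expression
in \eqref{e:g} equals $\|Tx-s\|^2-2\scal{x}{Tx-s}$, so Step~1 is a
strengthening of \eqref{e:BH}. The simplification comes from keeping the term
$\|Tx-s\|^2$. With it, the estimate bounds the mapping $F$ itself, and the
equation $Tx=y$ can be solved directly in a ball of explicit radius.
\item
The methods of \cite{BMW}, \cite{BH} and \cite{Bui} also treat sums of
set-valued operators. We do not reprove those results.
\end{enumerate}
\end{remark}

\section{Compositions}
\label{sec:comp}

To produce the invariant ball, Step~2 used only that $g$ is finite on a convex
set containing $\ran T$. We close by noting that this covers compositions as
well. In the next result, equality of the closures is due to Bauschke and
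Moursi \cite[Theorem~4.1]{BM20}; for the relative interiors when $m=2$, see the
last example in \cite{Bui}. Both of these sources rely on \cite{BH}.

\begin{theorem}[compositions]
\label{t:comp}
Let $T_1,\ldots,T_m$ be firmly nonexpansive on $X$, and put
$T=\Id-T_m\cdots T_1$ and $S=\sum_{i\in I}\ran(\Id-T_i)$. Then
$\ran T\approx S$, and both sets are nearly convex.
\end{theorem}
\begin{proof}
For $x\in X$, set $x_0=x$ and $x_i=T_ix_{i-1}$. Then
$Tx=\sum_{i\in I}(x_{i-1}-x_i)\in S$, so $\ran T\subseteq S$. Now let
$s=\sum_{i\in I}(a_i-T_ia_i)\in S$, and denote the partial sums by
$b_0=0,b_1,\ldots,b_m=s$. Apply \eqref{e:swap} to the firmly nonexpansive
mapping $(\Id-T_i)(\cdot-b_{i-1})$ at the points $x_{i-1}+b_{i-1}$ and
$a_i+b_{i-1}$. This gives
\begin{equation}
\|x_i+b_i\|^2\leq\|x_{i-1}+b_{i-1}\|^2+\|a_i+b_{i-1}\|^2.
\end{equation}
Summing over $i$ yields
$\|x-Tx+s\|^2\leq\|x\|^2+\sum_{i\in I}\|a_i+b_{i-1}\|^2$. Thus the function $g$
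of \eqref{e:g} is finite on $S$, and hence on $C=\conv S$. For $y\in\reli C$,
Step~2 provides a nonempty compact convex set that the continuous mapping
$x\mapsto x-Tx+y$ sends into itself. By Brouwer's theorem this mapping has a
fixed point, so $y\in\ran T$. Therefore \eqref{e:chain} holds, and
Lemma~\ref{l:sandwich} applies.
\end{proof}

\begin{remark}[Hilbert space]
In both Theorem~\ref{t:main} and Theorem~\ref{t:comp}, the proofs that
$\ran T\subseteq S$ and that $g$ is finite on $C$ are valid in every real
Hilbert space. Let $y\in C$ and $0<t<1$. The mapping $F\colon x\mapsto x-Tx+y$
is nonexpansive, so the contraction principle gives a point $x$ with $x=tFx$.
From $\|Fx\|^2\leq t^2\|Fx\|^2+g(y)$ we get
\begin{equation}
\|Tx-y\|^2=(1-t)^2\|Fx\|^2\leq\frac{1-t}{1+t}\,g(y).
\end{equation}
Letting $t\uparrow1$ shows that $\overline{\ran T}=\overline{S}=\overline{C}$
in any dimension. For a composition of projections onto nonempty closed convex
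sets we have $0\in S$, so the infimal displacement is zero. This is Bauschke's
solution \cite{Bau} of the zero displacement problem; its extension in
\cite{BMMW} to asymptotically regular firmly nonexpansive mappings is the case
$0\in\overline{S}$.
\end{remark}

\end{document}
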